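\documentclass[12pt,oneside,reqno]{amsproc}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\cL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newenvironment{pf}{\par\noindent\textbf{Proof:}}{\hfill$\square$\par\medskip}

\begin{document}
\title{On the topological classification of self shrinkers in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify properly embedded self shrinkers in $\R^3$ up to ambient isotopy, with no assumption on the genus or the number of ends. Two of them are isotopic exactly when they have the same genus and their ends are arranged in the same way. This was previously known for finite topology. We also find the sharp radius beyond which every self shrinker in a ball is unknotted.
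\end{abstract}
\maketitle

\section{Introduction.}

A self shrinker is a surface $M\subset\R^3$ satisfying
\begin{equation}
\vec H+\tfrac12x^\perp=0,
\end{equation}
so that $\sqrt{-t}\,M$ moves by mean curvature. Unless we say otherwise, ours are smooth, properly embedded and without boundary. Brendle \cite{Br} showed that those of genus zero are the plane, the sphere and the cylinder. In positive genus there are many examples, such as \cite{An,KKM,BNS}, and even shrinking tori are not unique \cite{Pa}. So it is natural to ask for a classification up to isotopy.

Mramor and Wang \cite{MW} proved that closed self shrinkers are unknotted. Mramor \cite{M1,M2} treated one or two asymptotically conical ends. The strongest result so far is that of Chu and Franz \cite{CF}: a self shrinker of \emph{finite topology} is determined up to isotopy by its genus and a finite graph at infinity. Their proof relies on L.~Wang's theorem \cite{Wg} that the ends are then conical or cylindrical, which reduces the problem to a single ball. No such description of the ends is available in general. Here we remove the finiteness assumption, as Frohman and Meeks \cite{FM1,FM2} did for minimal surfaces in $\R^3$.

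Write $r=|x|$ and $\hat x=x/|x|$. A self shrinker $M$ divides $\R^3$ into two closed regions $\Omega_\pm$. Its link is
\[
K=\bigcap_{R>0}\overline{\{\hat x: x\in M,\ |x|\ge R\}}\subset S^2,\qquad\text{and we put } U=S^2\setminus K .
\]
Each component of $U$ has a sign, according to whether the rays through it eventually lie in $\Omega_+$ or in $\Omega_-$. We will show that the ends of $M$ correspond bijectively to the components of $K$, and we identify the two. The \textbf{end structure} of $M$ consists of:
\begin{itemize}
\item the space of ends, with its closed subset of nonplanar ends;
\item the relation ``$k$ separates $k_1$ from $k_2$ in $S^2$'' on triples of distinct ends;
\item a sign for each pair of distinct ends which no third end separates, namely the sign of the unique component of $U$ bordering both.
\end{itemize}
An isomorphism of end structures is a homeomorphism of the spaces of ends which respects these data, possibly after renaming $\Omega_+$ and $\Omega_-$.

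\begin{thm}\label{main}
Two properly embedded self shrinkers in $\R^3$ are ambiently isotopic if and only if they have the same genus, finite or infinite, and isomorphic end structures.
\end{thm}

For finite topology the end structure carries the same information as the graph of \cite{CF}. In general the proof puts $M$ in a normal form, which gives:

\begin{cor}\label{cor}
A self shrinker with one end is isotopic to a plane with a locally finite family of trivial handles attached. A self shrinker with two ends is isotopic to a round cylinder with such a family attached.
\end{cor}

Here attaching a \textbf{trivial handle} means taking the connected sum with a standard torus in a small ball.

Our method also improves the local statement behind \cite{CF}, proved there for radii $R\ge2\sqrt2$. Let $R_*\approx2.514$ be the positive zero of $\psi(r)={}_1F_1(-\frac12;1;\frac{r^2}{4})$, and let $\B_R$ be the closed ball of radius $R$ about the origin.

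\begin{thm}\label{ball}
Let $R>R_*$, and let $M\subset\B_R$ be a compact embedded self shrinker meeting $\partial\B_R$ transversally along $\partial M$. Then $M$ is connected and $\pi_1(M)$ surjects onto the fundamental group of each side. Hence $M$ is determined up to isotopy by its genus and its boundary. The first conclusion fails for every $R<R_*$.
\end{thm}

\section{Proof of Theorem \ref{main}.}

We begin with notation. For $F\subset S^2$ and $I\subset(0,\infty)$ put $F\times I=\{r\omega: \omega\in F, r\in I\}$. A \emph{subsurface} is a compact smooth domain $F\subset S^2$ with $\partial F\subset U$, so $M$ misses $\partial F\times[R,\infty)$ for large $R$. A radius is \emph{regular} if its sphere is transverse to $M$. Corners are smoothed without comment. Since orientation preserving diffeomorphisms of $\R^3$ are isotopic to the identity, it suffices to construct one of those.

Suppose a properly embedded surface $S$ divides a 3-manifold $N\subset\R^3$ into two sides $N_\pm$. A path on one side with endpoints on $S$ is \textbf{trivial in $N$} if it is homotopic on that side, rel endpoints, to a path in $S$. For compact $N$, we call $S$ \textbf{Heegaard in $N$} if it meets every component of $N$ and all such paths are trivial. These are the strong Heegaard splittings of \cite{F2,CF}. We say that $M$ is Heegaard in $N$ if $M\cap N$ is.

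As in Lawson's work \cite{La} and in \cite{MW,CF}, geometry supplies the triviality of paths and Heegaard theory does the rest. The new geometric point is that short paths far from the origin are trivial far from the origin (Lemma \ref{local}). This lets us cut $M$ into compact Heegaard pieces, which we compare one at a time.

We use the following classical facts. In them $S$ is Heegaard in $N$, $\partial S$ meets each component of $N$, and no component of $\partial N$ is a sphere missing $S$.

\begin{itemize}
\item[(H1)] $N_\pm$ is a compression body: it is built from $(\partial N\cap N_\pm)\times[0,1]$ by attaching 1-handles to the inner face. (Compress $S$ maximally. What remains is a product by \cite[Theorem 10.2]{He}.)
\item[(H2)] Heegaard surfaces remain Heegaard when glued along parts of the boundary each of whose components they meet. They remain so when cut along a disc or sphere meeting them in one circle. Paths in $N_\pm$ remain trivial when it is cut along a disc meeting $S$ in one arc.
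\item[(H3)] (Haken's lemma \cite[Lemma 1.1]{CG}.) If $N$ is reducible, some essential sphere meets $S$ in one circle. If $N$ is irreducible, every disc with boundary in $\partial N\setminus S$ is isotopic rel boundary to one meeting $S$ in one circle.
\item[(H4)] (Reidemeister--Singer, see \cite[Section 2]{JTZ}.) Suppose $\partial N$ is connected. Any nonempty system of curves dividing $\partial N$ into two sides bounds a Heegaard surface. Any two such surfaces become isotopic rel $\partial N$ after attaching trivial handles.
\item[(H5)] (Waldhausen \cite{Wa}, Frohman \cite[Theorem 2.1]{F2}.) Heegaard surfaces in a ball with the same boundary and genus are isotopic rel boundary.
\end{itemize}

The version of (H5) in \cite[Section 2]{CF} gives an orientation preserving diffeomorphism of the ball carrying one surface to the other, without control on the boundary. To get that control, first push fingers of both surfaces along product arcs through each region of $\partial N\setminus S$, a different large number for each region. The resulting diffeomorphism must preserve every original region, and we retract the fingers. On $\partial N$ it is now isotopic to a product of Dehn twists about curves missing $S$. These are undone by twisting along discs given by (H3). Finally apply Cerf's theorem \cite{Ce}.

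\step{Triviality of paths.} The first lemma is a Morse theory argument of the kind used by Meeks \cite{Me}.

\begin{lem}\label{morse}
Let $2<a<b$ be regular radii and $F$ a subsurface such that $M$ misses $\partial F\times[a,b]$. Every component of $M\cap(F\times[a,b])$ meets $F\times\{a\}$. Every path in $\Omega_\pm\cap(F\times[a,b])$ with endpoints in $M\cup(F\times\{a\})$ is homotopic there, rel endpoints, into $M\cup(F\times\{a\})$.

In particular, if $M$ is Heegaard in $N\subset\B_a$ and $F\times\{a\}\subset\partial N$, then $M$ is Heegaard in $N\cup(F\times[a,b])$.
\end{lem}
\begin{pf}
At a critical point of $r|_M$ we have $\Delta_Mr^2=4-r^2<0$. So a small Morse perturbation of $r$ has no critical point of index $0$ on $M\cap(F\times[a,b])$. Consider $(\Omega_\pm\cap\{r\le t\})\cup M$ within $F\times[a,b]$. As $t$ passes a critical point of index $\lambda$, its homotopy type is unchanged if $\Omega_\pm$ lies above $M$ there, and it gains a $(\lambda+1)$-cell otherwise. Thus only cells of dimension at least two are attached.
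\end{pf}

The next lemma is Frankel's argument \cite{Fr} in a conformal metric. Ilmanen \cite{Il} used conformal distances in a similar way to localize the avoidance principle. For a positive function $\varphi$, let $g=\varphi^{-2}|dx|^2$ and
\[
\cL\varphi=\min_P\operatorname{tr}_P\nabla^2\varphi-\tfrac12x\cdot\nabla\varphi+\tfrac12\varphi ,
\]
where the minimum is over 2-planes $P$ and the derivatives are Euclidean.

\begin{lem}\label{frankel}
Let $Y'\subset Y$ be open, with $\varphi>0$ and $\cL\varphi>0$ on $Y'$. Among the paths in $\Omega_\pm\cap Y'$ with endpoints on $M$ which are not trivial in $Y$, none has least $g$-length.
\end{lem}
\begin{pf}
A shortest one has positive length. Its interior misses $M$, since otherwise a shorter subpath would be nontrivial. So it is a stable $g$-geodesic, orthogonal to $M$ at both ends.

Use Euclidean arclength $s$ and unit tangent $T$, and put $w=1/\varphi$. The geodesic equation is $(wT)'=\nabla w$. Let $V_1,V_2$ be Euclidean orthonormal fields which are parallel in the normal bundle, so $V_i'=-w^{-1}(\nabla w\cdot V_i)T$. The second variation along $V_i$, with endpoints kept on $M$, is
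\[
\int\Big(\nabla^2w(V_i,V_i)-\frac{2(\nabla w\cdot V_i)^2}{w}\Big)ds+\big[w\,\mathrm{II}(V_i,V_i)\cdot T\big].
\]
The integrand equals $-\varphi^{-2}\nabla^2\varphi(V_i,V_i)$. As $T$ is normal to $M$ at the ends, the boundary terms sum to
\[
[w\vec H\cdot T]=-\tfrac12[x\cdot wT]=-\tfrac12\int(w+x\cdot\nabla w)\,ds=-\tfrac12\int\frac{\varphi-x\cdot\nabla\varphi}{\varphi^2}\,ds .
\]
So the two second variations sum to at most $-\int\varphi^{-2}\cL\varphi\,ds<0$, a contradiction.
\end{pf}

To produce shortest paths we use the following observation. If $|\nabla\varphi|\le\Lambda$, a path of $g$-length $\ell$ through a point $y$ has Euclidean length at most
\begin{equation}\label{length}
\varphi(y)(e^{\Lambda\ell}-1)/\Lambda .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{ball}:} The function $\psi$ solves $\psi''+\psi'/r-r\psi'/2+\psi/2=0$. It has the form $1-\sum_{m\ge1}c_mr^{2m}$ with all $c_m>0$. Hence $\psi$ is decreasing and $\psi''\le\psi'/r$, which gives $\cL\psi=0$. So $\varphi=\psi-\psi(R)$ is positive in the open ball, where $\cL\varphi=-\psi(R)/2>0$.

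By transversality, all paths with endpoints on $M$ and sufficiently small Euclidean length are trivial in $\B_R$. By \eqref{length}, nontrivial paths of bounded $g$-length therefore stay in a compact subset of the open ball. If there were any, there would be a shortest one, contrary to Lemma \ref{frankel}. So all paths are trivial. In particular each complementary region borders only one component of $M$, and $M$ is connected. The isotopy statement is (H5), or \cite{MW} if $M$ is closed.

If $R<R_*$, consider the rotationally symmetric self shrinking graph with height $b$ on the axis. Its height divided by $b$ tends to $\psi>0$ on $[0,R]$ as $b\to0$. For small $b$, its union with the horizontal disc is a disconnected self shrinker in $\B_R$. \hfill$\square$
\medskip

Thus every self shrinker is connected, and is Heegaard in $\B_R$ for all regular $R>R_*$. The closed case of Theorem \ref{main} is \cite{MW}, so from now on $M$ is noncompact.

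\begin{lem}\label{local}
Given $\theta,R>0$ there are $\delta,R'>0$ with the following property. Let $\sigma$ be a path in $\Omega_\pm$ with endpoints on $M$, contained in $\{r\ge R',\ \dist(x,M)\le\delta r\}$. Then $\sigma$ is trivial in $W\times(R,3\max_\sigma r)$, where $W$ is the $\theta$-neighborhood of the radial projection of $\sigma$.
\end{lem}
\begin{pf}
We may assume $\theta\le1$ and $R\ge1/\varepsilon$, where $\varepsilon=\theta^2/16$. Subdivide $\sigma$ finely and join the subdivision points to nearest points of $M$ by segments. This reduces us to a path of length at most $4\delta|x|$ starting at a point $x\in M$ with $|x|$ large. It suffices to show that this path is trivial in $\{y:|\hat y-\hat x|<\theta/2,\ R<|y|<2|x|\}$. Put
\[
\varphi(y)=1+y\cdot\hat x-(1-\varepsilon)|y|-\frac{2\varepsilon|y|^2}{3|x|},
\]
and let $Y=\{\varphi>0,\ r>R\}$ and $Y'=\{\varphi>0,\ r>R+1\}$. If $|\hat y-\hat x|\ge\theta/2$ then $\varphi\le1-\varepsilon|y|$, and if $|y|\ge2|x|$ then $\varphi\le1-\varepsilon|y|/3$. So $Y$ lies in the required set. On $Y$ we have $|\nabla\varphi|\le3$ and
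\[
\cL\varphi\ge\frac12-\frac2r+\frac{2\varepsilon}{3|x|}\Big(\frac{r^2}2-4\Big)>0 .
\]

Let $c>0$ be small, and consider a path in $\Omega_\pm\cap Y'$ with endpoints on $M$ and $g$-length at most $c$. By \eqref{length}, its Euclidean length is at most $2c\varphi(y)$ for each of its points $y$. If $|y|\le R+2$ then $\varphi(y)\le R+3$, so the path lies in a tubular neighborhood of $M\cap\B_{R+3}$. Nearest point projection then shows that it is trivial in $Y$, since this homotopy stays within $4c\varphi(y)$ of $y$. The smallness of $c$ needed here depends only on $M$ and $R$, and \emph{not on $x$}.

The same reasoning applies if $\varphi(y)$ is below a positive constant depending on $x$. Hence nontrivial paths of $g$-length at most $c$ stay in a compact subset of $Y'$. By Lemma \ref{frankel} there are none.

Finally $\varphi(x)>\varepsilon|x|/3$. So for small $\delta$ our path lies in $Y'$ and has $g$-length at most $16\delta/\varepsilon\le c$.
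\end{pf}

\step{The end structure.} We need two standard estimates. First, $\operatorname{Area}(M\cap\B_\rho)\le C\rho^2$ for $\rho\ge1$ \cite{DX}. Second, Brakke's clearing out lemma \cite[Chapter 4]{Ec} says that if $\sqrt{-t}M$ reaches $x$ at time $0$, then $M$ has area at least a universal $c_0>0$ within distance $3$ of $x$.

\begin{lem}\label{link}
\emph{(a)} Every point of $K\times(0,\infty)$ is within distance $3$ of $M$, and $K\ne S^2$.

\emph{(b)} The space of ends of $M$ is the space of components of $K$.

\emph{(c)} If a component $k$ separates $p$ from $q$, then every neighborhood of the end $k$ in $M$ contains a loop whose radial projection is nonzero in $H_1(S^2\setminus\{p,q\})$.
\end{lem}
\begin{pf}
The flow reaches every point of $K\times(0,\infty)$. This gives the distance bound, and shows that $K=S^2$ would force cubic area growth.

By (a), Lemma \ref{local} applies far out over any sufficiently small neighborhood of $K$. Given $R$, let $F$ be a small connected subsurface containing $k$, and let $R'$ be large. Any path in $F\times[R',\infty)$ with endpoints on $M$ can be split where it crosses $M$, and then deformed into $M\cap\{r>R\}$ while staying over a slightly larger neighborhood of $k$. So $M\cap(F\times[R',\infty))$ lies in a single component of $M\cap\{r>R\}$, and these sets form a neighborhood basis of one end. Distinct components of $K$ have disjoint such neighborhoods, and far out $M$ lies over any given neighborhood of $K$. This proves (b). For (c), apply the same deformation to a loop in $F$ winding about $p$ and $q$, placed at a large radius.
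\end{pf}

We record some plane topology. Let $u$ be a component of $U$ which is not a disc. Each component of $S^2\setminus u$ has connected boundary, so it contains exactly one end bordering $u$. The components of $S^2\setminus u$ partition the ends of $M$ into at least two classes, and the space of these classes is the space of ends of the surface $u$.

Two ends bordering $u$ are separated by no third end. Conversely, suppose no third end separates $k_1$ from $k_2$. Choose a curve in $U$ separating them, and let $u$ be its component. The end bordering $u$ in the class of $k_i$ must be $k_i$ itself. Also, an end bordering two components of $U$ separates them from each other. It follows that the sets of ends bordering the various $u$ are exactly the maximal sets, with at least two members, in which no pair is separated by a third end. The class of a member $k$ consists of $k$ and the ends which $k$ separates from the other members. So \emph{the end structure determines the components $u$, their signs and their partitions.}

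\begin{lem}\label{invariance}
The end structure is invariant under diffeomorphisms of $\R^3$.
\end{lem}
\begin{pf}
Let $k,k_1,k_2$ be distinct ends, and let $\ell$ be a proper line in $M$ from $k_1$ to $k_2$. A loop near the end $k$ links $\ell$ as often as its projection winds about a pair of points $p_i\in k_i$. By Lemma \ref{link}(c), $k$ separates $k_1$ from $k_2$ exactly when every neighborhood of $k$ in $M$ contains a loop linking $\ell$.

If two ends border a component $u$ of sign $+$, then paths in $u$ show that they lie in the same end of $\Omega_+$. The cone over a curve in $u$ separating them shows that they lie in different ends of $\Omega_-$. So the signs are determined topologically as well.
\end{pf}

This proves the ``only if'' part of Theorem \ref{main}. For the converse, let $\hat U$ be the union of the components of $U$ which are not discs. If $M$ has only one end, let $\hat U$ instead be any one component of $U$. Put $\hat K=S^2\setminus\hat U$. It is obtained from $K$ by filling in discs, and its components again correspond to the ends.

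From now on subsurfaces have boundary in $\hat U$. A \emph{neighborhood} of a clopen subset of $\hat K$ will mean a subsurface which meets $\hat K$ in that subset, and each of whose components meets $K$ and has nonempty boundary.

\begin{lem}\label{region}
Let $O$ be such a neighborhood and $R$ a large regular radius. There is a compact set $C\subset\hat U$ with the following property. If $F\subset\operatorname{int}O\setminus C$ is a neighborhood of $\hat K\cap O$, then for all large regular $t$ the surface $M$ is Heegaard in some $N\subset O\times[R,t]$ with $F\times\{t\}\subset\partial N$. Each component of $N$ has connected boundary, and so is irreducible.
\end{lem}
\begin{pf}
Take $2\theta<\dist(K,\partial O)$, and let $\delta\le\theta$ come from Lemma \ref{local}. Let $C$ consist of the points of $\hat U$ at distance at least $\delta/2$ from $K$. Then $F$ lies within $\delta/2$ of $K$, apart from finitely many disjoint closed discs in $U\cap\operatorname{int}F$. Put
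\[
X=O\times[R,t],\quad S=M\cap X,\quad X_\pm=X\cap\Omega_\pm,\quad G_\pm=(F\times\{t\})\cap\Omega_\pm .
\]

We claim that every path in $G_\pm$ with endpoints on $S$ is trivial in $X$. By Lemma \ref{morse} it is homotopic to a concatenation of paths in $S$ and paths in $F\times\{a\}$, where $a\in[t/4,t/3]$ is regular. Push the latter off the exceptional discs. They are then trivial in $X$ by Lemmas \ref{link}(a) and \ref{local}, which proves the claim.

Let $Q_\pm\subset X_\pm$ be obtained from a collar of $S\cup G_\pm$ by attaching 2-handles until the frontier is incompressible, and then filling in frontier spheres. By the loop theorem, $Q_\pm$ is $\pi_1$-injective in $X_\pm$. So the paths in the claim are already trivial in $Q_\pm$. Every path in $Q_\pm$ with endpoints on $S$ is homotopic into $S\cup G_\pm$. Hence $M$ is Heegaard in $Q_+\cup Q_-$.

A bounded component of $\R^3\setminus(Q_+\cup Q_-)$ is bounded by closed surfaces missing $S$. From each such component, drill out an arc which crosses $S$ once, is vertical in the product structures of (H1), and ends near $O\times\{R\}$. This is possible because every component of $S$ reaches $O\times\{R\}$, by Lemma \ref{morse}. The surface stays Heegaard. The resulting $N$ has connected complement, so each of its components has connected boundary.
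\end{pf}

\step{Nonplanar ends.} The last step of the next proof is a trick of Frohman \cite{F1}.

\begin{lem}\label{handles}
Every neighborhood of a nonplanar end $k$ contains a trivial handle of $M$, in a ball disjoint from any given compact set.
\end{lem}
\begin{pf}
We first find $\omega\in k$ such that $M\cap(D\times(R,\infty))$ has positive genus for every disc $D$ about $\omega$ and every $R$. Suppose there is none. By compactness, there are $\theta$ and $R$ such that this surface is planar for every disc $D$ of radius $6\theta$ centered on $k$. Call a loop in $M\cap\{r>R\}$ small if it lies over a disc of radius $2\theta$ centered on $k$. Two small loops are disjoint or lie in a common planar surface, so their intersection number is zero.

Cover $k$ by finitely many tiny open discs $D_i$ centered on $k$, and put $M_i=M\cap(D_i\times[R',\infty))$ with $R'$ large. By Lemma \ref{local}, any two points of $M_i$ are joined in $M\cap\{r>R\}$ over the $\theta$-neighborhood of $D_i$. Choose a base point in each $M_i$. Whenever $M_i$ meets $M_l$, join their base points by two such paths through a common point. Every loop in $\bigcup M_i$ is then homologous in $M$ to a sum of small loops and a cycle in this finite graph. So the intersection form of $\bigcup M_i$ has finite rank. This contradicts the nonplanarity of $k$, and $\omega$ exists.

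Now apply Lemma \ref{region} with $R$ large and $O$ a small neighborhood of the component of $\hat K$ containing $k$. Take a disc $D\subset\operatorname{int}F$ about $\omega$ and a much smaller disc $D'$. Far out over $D'$ there is a ball $Z'=D'\times[a',b']$ containing loops $\beta,\beta'\subset M$ of intersection number one. By Lemma \ref{local}, we can arrange that every path in $Z'_\pm$ with endpoints on $M$ is trivial in a ball $Z=D\times[a,b]$ with $a>t$. By Lemma \ref{morse}, $M$ is Heegaard in $N_1=N\cup(F\times[t,b'])$ for any regular $b'$ beyond $t$, and we now take $b'>b$ so that $Z\subset\operatorname{int}N_1$.

By Mayer--Vietoris with $\Z_2$ coefficients, $\beta$ is homologous in $M\cap Z'$ to $\beta_++\beta_-$, where $\beta_\pm$ bounds in $Z'_\pm$. One of these, say $\beta_-$, has odd intersection with $\beta'$. Triangulate a chain which it bounds, and deform the vertices and edges into $M\cap Z$. This expresses $\beta_-$ as a sum of loops in $M\cap Z$ which are null-homotopic in $Z_-$. One of them has odd intersection with $\beta'$. The loop theorem then gives an embedded disc $E\subset Z_-$ whose boundary is nonseparating in $M\cap Z$.

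Choose a simple closed curve in $M\cap Z$ meeting $\partial E$ once, and push it into $Z_-$ to get a curve $\kappa$. Then $\kappa$ is the core of a solid torus summand of the compression body $(N_1)_-$. So $M$ remains Heegaard when a neighborhood of $\kappa$ is removed from $N_1$. The new manifold is reducible, because $\partial Z$ encloses $\kappa$.

By (H3), some sphere meeting $M$ in one circle bounds a ball in $N_1$ containing $\kappa$. By (H2), $M$ is Heegaard in this ball. It is not a disc there, since $\kappa$ meets $E$ once and so is essential in $(N_1)_-$. By (H5) the ball contains a trivial handle.
\end{pf}

The idea that infinitely many handles absorb further ones is due to Frohman and Meeks \cite{FM1}; see also \cite{Ta}.

\begin{lem}\label{absorb}
Suppose $M$ has a nonplanar end. If $M^\sharp$ is obtained from $M$ by attaching a locally finite family of trivial handles accumulating at no planar end, then $M^\sharp$ is isotopic to $M$.
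\end{lem}
\begin{pf}
By Lemma \ref{handles}, $M$ has a disjoint, locally finite family of trivial handles accumulating at every nonplanar end. Remove them to get a surface $M_0$. Then $M$ and $M^\sharp$ arise from $M_0$ by attaching trivial handles at infinite closed discrete sets $X$ and $X^\sharp$, which accumulate at the same ends.

Suppose $X$ and $X^\sharp$ agree on a compact domain $T\subset M_0$, and have equal cardinality in each component of $M_0\setminus T$. This holds for $T=\emptyset$. Given a larger compact domain $T'$, a component of $M_0\setminus T'$ contains infinitely many points of $X$ exactly when it contains infinitely many of $X^\sharp$. So by sliding finitely many handles in $M_0\setminus T$ we can arrange the same conditions for $T'$.

Repeat this, choosing the $n$th domain so large that all later slides can be supported away from both $\B_n$ and its current image. The compositions converge to an orientation preserving diffeomorphism of $\R^3$ taking $M$ to $M^\sharp$.
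\end{pf}

\step{Planar ends.} Near these ends we cannot attach handles, so we need exact uniqueness. Call a neighborhood \textbf{simple} if each of its components is a disc, or an annulus whose boundary curves are separated by exactly one end. For an annulus, this says that the two curves lie in distinct components of $\hat U$ bordering a common end.

\begin{lem}\label{simple}
Suppose all ends in $O$ are planar. Then $\hat K\cap O$ has arbitrarily small simple neighborhoods. If $F$ is an annulus in one of them, then for all large regular $t$ exactly one circle of $M\cap(F\times\{t\})$ is essential in $F\times\{t\}$.
\end{lem}
\begin{pf}
Let $X\subset O$ be a neighborhood, and let $P$ consist of one point from each component of $S^2\setminus X$. By compactness, $M\cap(X\times[R,\infty))$ is planar for some large $R$. By Lemma \ref{morse}, each of its components has connected intersection with $\B_t$ once $t$ is large. By planarity, each component of $M\cap(X\times[t,\infty))$ then has exactly one boundary circle. That circle is homologous to the sum of the circles of its component at any higher level.

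It follows that the number $n(t)$ of circles in $M\cap(X\times\{t\})$ whose projections separate $P$ is eventually nondecreasing. Each such circle has length at least a constant times $t$. So $n(t)$ is bounded, by the coarea formula and quadratic area growth. Thus it is eventually a constant $n$, and these circles form $n$ chains converging to distinct ends $k_1,\dots,k_n$. All circles of one chain divide $P$ into the same two classes, and $k_i$ separates these classes.

Conversely, suppose an end $k\subset X$ separates $p,q\in P$. The loops of Lemma \ref{link}(c) are homologous, by planarity, to combinations of level circles near $k$. So $k$ is some $k_i$, and its chain separates $p$ from $q$. Thus exactly $n$ ends in $X$ separate $P$, each into exactly two classes. Taking $X=F$ gives the second assertion.

For the first, take a neighborhood $X'\subset X$ of $\hat K\cap X$. If it is small enough, each component of $X'$ either does not separate $P$, or contains exactly one $k_i$ and divides $P$ into two classes. Fill in all complementary discs of these components which miss $P$, and keep the maximal pieces. The result is simple and lies in $X$.
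\end{pf}

\begin{lem}\label{collar}
Let $S$ be a planar Heegaard surface in $N$, where $\partial N$ is connected. Let $F\subset\partial N$ be a disc or annulus meeting $S$, with $\partial F\cap S=\emptyset$. If $F$ is an annulus, assume exactly one circle of $F\cap S$ is essential in it. Fix a collar of $F$ in $N$ and a circle $c$ in its inner face, essential if $F$ is an annulus.

Then $S$ can be isotoped rel $\partial N$ so that it meets the frontier of the collar in $c$, and meets the collar in a Heegaard surface depending only on $F\cap S$ and $c$. It remains Heegaard when the collar is removed from $N$. The same is true of any Heegaard extension of $S$ to a larger manifold with $F$ in its boundary.
\end{lem}
\begin{pf}
For a disc this follows from (H3), (H2) and (H5). For an annulus, let $\gamma$ be the essential circle, and let $G_\pm\subset N_\pm$ be the regions of $F\setminus S$ adjacent to it. Enclose all inessential circles on the $G_\pm$ side of $\gamma$ in one disc with boundary in $G_\pm$. Apply the disc case to these two discs and remove their collars. We may now assume that besides $\gamma$ there are only two circles $z_\pm$, adjacent to $G_\pm$ and bounding discs $d_\pm\subset F\cap N_\mp$. If a side has no inessential circle, omit the corresponding steps.

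Fix disjoint arcs $\alpha_\pm\subset\overline{G_\pm}$ from $\gamma$ to $z_\pm$. By (H1) there are discs $E_\pm\subset N_\pm$ bounded by $\alpha_\pm$ and arcs $\tau_\pm\subset S$. If $\tau_-$ crosses $\tau_+$, take the crossing nearest to $z_+$ and remove it by banding $E_-$, along $\tau_+$, to a parallel copy of $d_+$. Repeating this makes $E_+$ and $E_-$ disjoint.

Now shrink $E_\pm$ into the collar by an isotopy. In the collar, $S$ becomes $(\gamma\cup z_+\cup z_-)\times[0,1]$ banded along $\alpha_\pm$. This is a fixed Heegaard surface whose inner boundary is one essential circle, which we move to $c$.

Outside the collar, $N_\pm$ has been cut along $E_\pm$, and $S$ along both arcs. Cutting $N_-$ along $E_-$ preserves triviality of paths by (H2). Cutting $S$ along $\tau_+$ keeps it connected and loses only the generator $z_+$, which bounds $d_+$ in $N_-$. So all paths on the negative side remain trivial, and symmetrically on the positive side. This argument is unchanged in a larger manifold.
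\end{pf}

\step{The normal form.} Choose increasing clopen sets $Z_j$ of planar ends which exhaust the planar ends. If all ends are planar, let $Z_1$ contain them all. We will choose neighborhoods $F_j=A_j\sqcup B_j$ of $\hat K$ with $F_{j+1}\subset\operatorname{int}F_j$, where $B_j$ is simple and contains exactly the ends in $Z_j$.

In each component of $F_j$ we fix a circle separating the positive boundary curves from the negative ones. If only one sign occurs, the circle bounds a disc. Given radii $\rho_j\to\infty$, the \textbf{blocks} are $\B_{\rho_1}$ and the sets $F\times[\rho_j,\rho_{j+1}]$, where $F$ is a component of $F_j$.

\begin{lem}\label{normal}
The $F_j$ and $\rho_j$ can be chosen so that $M$ is isotopic to a surface $M^*$ with the following properties. It lies in the union of the blocks, meets $F_j\times\{\rho_j\}$ in the chosen circles, is Heegaard in every block, and is planar in the blocks over $B_j$. At stage $j$, the only further requirement on $F_j$ is that it avoid a compact subset of $\hat U$ determined by the earlier choices.
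\end{lem}
\begin{pf}
At stage $j$, take a neighborhood $O^A\sqcup O^B\subset\operatorname{int}F_{j-1}$ of $\hat K$, where $O^B$ contains exactly the ends in $Z_j$, and $F_0=S^2$. Take $R$ beyond all radii used so far, and so large that $M\cap(O^B\times[R,\infty))$ is planar. Lemma \ref{region} applies to all small enough $A_j$ and $B_j$, and Lemma \ref{simple} lets us take $B_j$ simple. We get a large regular $t_j$ and Heegaard regions $N^A$ and $N^B$. Choose $t_j<\rho_j<s_j$ with $s_j$ regular. By Lemma \ref{morse}, $M$ is Heegaard in
\[
N^A\cup(A_j\times[t_j,s_j])\qquad\text{and}\qquad N^B\cup(B_j\times[t_j,s_j]).
\]

In the first region, use (H4) to replace $M$ in each of $A_j\times[t_j,\rho_j]$ and $A_j\times[\rho_j,s_j]$ by a Heegaard surface. These are to agree with $M$ at radii $t_j$ and $s_j$, and to pass through the chosen circles at radius $\rho_j$. By (H2) the new surface is Heegaard in the first region. By (H4), after attaching trivial handles to the two new pieces, it is isotopic within that region to $M$ with trivial handles attached.

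In the second region, apply Lemma \ref{collar} to each component of $B_j\times\{s_j\}$, with collar $B_j\times[\rho_j,s_j]$. This is an isotopy.

The regions used at different stages are disjoint and leave every compact set. The new handles accumulate at no planar end, and there are none if all ends are planar. By Lemma \ref{absorb}, the resulting surface $M^*$ is isotopic to $M$.

It remains to check the blocks. Let $F$ be a component of $F_j$. After stage $j$ the surface is Heegaard in $F\times[\rho_j,s_j]$. By Lemma \ref{morse} it is Heegaard in the union of $F\times[\rho_j,t_{j+1}]$ and $(B_{j+1}\cap F)\times[t_{j+1},s_{j+1}]$. Stage $j+1$ glues on Heegaard pieces over $A_{j+1}$, and cuts off collars over $B_{j+1}$. Both operations keep the surface Heegaard, by (H2) and Lemma \ref{collar}. The rest of the block is a product region which misses the surface and does not affect the homotopy types. The block $\B_{\rho_1}$ is handled in the same way, starting from Theorem \ref{ball}. Over $B_j$ only isotopies within a planar part of $M$ are ever performed, so those blocks are planar.
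\end{pf}

\noindent\textbf{Proof of Corollary \ref{cor}:} With one or two ends, we can take $F_j$ to be one or two discs. Every block is then a ball whose boundary meets $M^*$ in one or two circles. By (H5), $M^*$ is a standard disc or annulus with trivial handles in each block. \hfill$\square$

\step{Conclusion of the proof.} Let $M$ and $M'$ have the same genus and isomorphic end structures, with the sides named so that signs agree. We mark the objects belonging to $M'$ with primes. The isomorphism matches each component $u$ of $\hat U$ with a component $u'$ of $\hat U'$, and induces a homeomorphism between their spaces of ends. By the classification of planar surfaces \cite{Ri}, it is realized by a diffeomorphism $u\to u'$. Together these give a sign preserving diffeomorphism $f:\hat U\to\hat U'$. If there is only one end, both sets are discs. We then name the sides so that their signs agree and take any $f$.

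The map $f$ preserves the way in which disjoint curves are nested in $S^2$, and which ends lie on each side of a curve. For curves in the same $u$ this is clear. For distinct $u_1$ and $u_2$, the class of $u_1$ facing $u_2$ and the class of $u_2$ facing $u_1$ are the only pair of classes whose union contains all ends. So they too are determined by the end structure. Hence $f(\partial F)$ bounds a corresponding neighborhood $F'$ for each neighborhood $F$, and $F'$ is simple if $F$ is.

Apply Lemma \ref{normal} to $M$ and $M'$ simultaneously, with corresponding $F_j$ and $F_j'$. This is possible because at each stage we need only avoid a compact subset of $\hat U$ and the preimage of a compact subset of $\hat U'$. By cutting $A_j$ along finitely many curves, we also arrange that every simple closed curve in $\hat U\cap F_j$ is null-homotopic or boundary parallel in $F_j$.

A system of null-homotopic and boundary parallel curves in a planar surface is determined, up to isotopy rel boundary, by its nesting pattern. So there are diffeomorphisms $f_0=\mathrm{id},f_1,f_2,\dots$ of $S^2$ such that $f_j$ carries each component of $F_j$ to the corresponding component of $F_j'$, and $f_j$ is isotopic to $f_{j-1}$ rel the complement of $F_{j-1}$. For $M'$ we use the images under $f_j$ of the circles chosen for $M$. Performing these isotopies on successive spheres gives an orientation preserving diffeomorphism of $\R^3$ taking blocks to blocks and chosen circles to chosen circles. We may therefore assume that $M^*$ and $M'^*$ have the same blocks and the same boundary in each.

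In a block over a component $F$ of $B_j$, the two surfaces are isotopic rel boundary. If $F$ is a disc this is (H5). If $F$ is an annulus, exactly one of the circles on the outer face is essential, namely the one chosen in the annulus of $B_{j+1}$ containing the end which separates $\partial F$. By Lemma \ref{collar} we can make the surfaces agree in a collar of that face. What remains of each is an annulus in a solid torus, bounded by the same two longitudes. Such annuli are incompressible and boundary parallel, so they are isotopic rel boundary.

If the genus is finite, all ends are planar and there are no blocks over $A_j$. All of the genus then lies in $\B_{\rho_1}$, where (H5) applies. If the genus is infinite, there is a nonplanar end. By (H4), the surfaces become isotopic rel boundary in $\B_{\rho_1}$, and in each block over $A_j$, after attaching finitely many trivial handles in each. These handles accumulate at no planar end. By Lemma \ref{absorb} they change neither isotopy class. So $M$ and $M'$ are isotopic, which proves Theorem \ref{main}. \hfill$\square$

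\section{Concluding Remarks.}

Theorem \ref{main} is the counterpart for self shrinkers of the classification of properly embedded minimal surfaces in \cite{FM2}. There the invariants are a linear order on the ends and their parity. The ends of a self shrinker need not be stacked, and the separation relation takes the place of the order.

Lemma \ref{frankel} holds in every dimension, with the minimum taken over hyperplanes. In $\R^3$ the choice $\varphi=R^2-r^2$ recovers the radius $2\sqrt2$ of Naff and Zhu \cite{NZ} used in \cite{CF}. The examples showing that $R_*$ is sharp are defined only in a ball. We do not know whether a smaller radius suffices for complete self shrinkers.

Our theorem says nothing about which end structures occur, a question raised for finite topology in \cite{CF}. In particular we know no self shrinker of infinite topology, and we were unable to prove or disprove the following.

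\begin{conj}
Every properly embedded self shrinker in $\R^3$ has finite genus and finitely many ends.
\end{conj}

Theorem \ref{main} shows that the classification does not depend on this conjecture. By Lemmas \ref{link} and \ref{handles}, a counterexample would have either a link with infinitely many components or a sequence of trivial handles going to infinity.

\end{document}
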